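# The one-loop QCD heavy-quark potential to all orders in the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The on-shell potential between two heavy quarks is computed at one loop without expanding in the velocity $v$. The result holds in $D$ dimensions, for unequal masses and in every color and spin channel, and it extends to the annihilation graphs. The Coulomb iteration is removed from the box graph by moving one Feynman parameter from $[0,1]$ to the rest of the real line. What remains is shown to have a convergent expansion in $v$, with separate hard and soft terms. The $\alpha_s^2/m^3$ scattering potential is given explicitly for arbitrary masses, and the $\alpha_s^2/m^4$ scattering potential for equal masses.

## I. Introduction

Close to threshold, a heavy quark and antiquark are described by a Schrödinger equation whose potential is a matching coefficient of a non-relativistic effective theory [2,3]. The potential is a double series in $\alpha_s$ and $v\sim p/m$. We write $V=V_0+V_1+\dots$ for the loop expansion, and count powers of $v$ relative to the Coulomb term. An order $v^n$ term in $V_1$ therefore carries $\alpha_s^2/m^n$.

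Building on Refs. [4], Manohar and Stewart [1] obtained $V_1$ through order $v^2$ in the singlet and octet channels. The $D$-dimensional and unequal-mass versions followed [5]. The furthest QCD calculation we know of is that of Mishima, Sumino and Takaura [6]. Along with the two-loop Hamiltonian, they give $V_1$ through order $v^3$ for the equal-mass singlet. The annihilation channel is treated in Ref. [7]. For unequal masses the spin-spin term of order $v^3$ is known in an off-shell basis [8]. In QED, equal-mass terms of order $v^4$ have been computed for helium [9].

In Refs. [1,6] the full and effective amplitudes are complicated functions of $p/k$, where $k$ is the momentum transfer. This dependence is seen to cancel in their difference, one order at a time. Here the cancellation is carried out before expanding. We obtain:

1. $V_1$ exactly in $v$ and $\epsilon=(4-D)/2$, for any masses, color and spin, Eq. (14).
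2. A proof that its velocity expansion converges, and has only the non-analytic terms expected from hard and soft modes, Eq. (15).
3. The complete order $v^3$ scattering potential for unequal masses and general color, Eq. (20).
4. The complete order $v^4$ scattering potential for equal masses and general color, Table I.

Several ingredients are old. Relativistic box amplitudes were computed in Refs. [10]. Subtracting a three-dimensional iteration from the box is the basis of the quasipotential method [11], and our contour is a Feynman-parameter form of that subtraction. Long-range two-photon potentials were studied in Refs. [12], and classical gravitational potentials have been matched to all orders in $v$ [13]. We work at one loop only and do not compute energy levels.

Section II contains the matching, and Sec. III its expansion. Section IV discusses terms that vanish on-shell, and Sec. V the quark-quark and QED potentials. Algebraic details are in the appendices.

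## II. Matching the potential to all orders in $v$

Consider $p_1+p_2\to p_3+p_4$ in the center of mass frame, with pole masses $m_{1,2}$ and relative momenta $\mathbf p\to\mathbf p'$. Define

$$
\mathbf k=\mathbf p'-\mathbf p,\quad \mathbf P=\tfrac12(\mathbf p+\mathbf p'),\quad q=p_3-p_1,\quad P_1=\tfrac12(p_1+p_3),\quad P_2=\tfrac12(p_2+p_4).
$$

Also let $p=|\mathbf p|$, $k=|\mathbf k|$, $E_i=(p^2+m_i^2)^{1/2}$, $e_i=E_i+m_i$ and $W=E_1+E_2$.

The antiquark is treated as a fermion in the conjugate representation, and $\mathcal T=T^A\otimes\bar T^A$. Thus $\mathcal T=-C_F$ for the singlet and $C_A/2-C_F$ for the octet. The $\overline{\rm MS}$ coupling has $n_f$ massless flavors, and a factor $(\mu^2e^{\gamma_E})^\epsilon$ per loop is understood.

The spinors are $u=(e\chi,\ \boldsymbol\sigma\cdot\mathbf p\,\chi)/\sqrt{2Ee}$, with Pauli matrices in $d=3-2\epsilon$ dimensions. From the currents $j_1^\mu=\bar u_3\gamma^\mu u_1$ and $j_2^\mu=\bar u_4\gamma^\mu u_2$ we form

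$$
J=j_1\cdot j_2,\quad a_i=P_i\cdot j_i,\quad b_1=P_2\cdot j_1,\quad b_2=P_1\cdot j_2,\quad Z=J\,P_1\cdot P_2-b_1b_2 .\tag{1}
$$

The tree amplitude is $4\pi\alpha_s\mathcal TJ/k^2$. Inserting the spinors gives $J=\mathcal J_{p^2}$, where

$$
\mathcal J_\xi(\mathbf p',\mathbf p)=\frac{(e_1+X_1/e_1)(e_2+X_2/e_2)+2X_1+2X_2+Y}{4E_1E_2}\bigg|_{E_i=\sqrt{\xi+m_i^2}} .\tag{2}
$$

Here $X_i=\boldsymbol\sigma_i\cdot\mathbf p'\,\boldsymbol\sigma_i\cdot\mathbf p$ and $Y=(\boldsymbol\sigma_1\cdot\mathbf k\,\sigma_1^a)(\boldsymbol\sigma_2\cdot\mathbf k\,\sigma_2^a)$. We take the tree potential to be

$$
V_0(\mathbf p',\mathbf p)=\frac{4\pi\alpha_s\mathcal T}{k^2}\,\bar{\mathcal J},\qquad \bar{\mathcal J}=\tfrac12(\mathcal J_{p^2}+\mathcal J_{p'^2}).\tag{3}
$$

This is the on-shell basis of Ref. [1] at order $v^2$, and that of Ref. [6] at order $v^4$.

We integrate out both hard and soft modes [14]. With dimensional regularization and on-shell external states, the ultrasoft loops are scaleless. The matching condition is then

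$$
V_1=\mathcal A_1-\int\!\frac{d^d\ell}{(2\pi)^d}\frac{V_0(\mathbf p',\boldsymbol\ell)\,V_0(\boldsymbol\ell,\mathbf p)}{W(p)-W(\ell)+i0}.\tag{4}
$$

The one-loop QCD amplitude $\mathcal A_1$ is normalized like a potential. The integrand is expanded in $1/m_i$ before integration.

### A. The QCD calculation

We use Feynman gauge and write $\int_L=\int d^DL/(i\pi^{D/2})$. Label the box by $\eta=-1$ and the crossed box by $\eta=+1$. They contribute

$$
-\alpha_s^2C_\eta\int_L\frac{N_\eta(L)}{D_gD_{g'}D_1D_2},\qquad C_-=\mathcal T^2,\quad C_+=\mathcal T^2+\tfrac12C_A\mathcal T .\tag{5}
$$

The denominators are $D_{g,g'}=(L\pm q/2)^2$, $D_1=(P_1+L)^2-m_1^2$ and $D_2=(P_2+\eta L)^2-m_2^2$. Appendix A reduces the numerator to

$$
\begin{aligned}
N_\eta&=4J\,P_1\cdot P_2-2Z+\eta J(D_g+D_{g'})+U_\eta(L)+\eta(D-2)(L\cdot j_1)(L\cdot j_2)-\Omega^{\alpha\beta}L_\alpha L_\beta,\\
U_\eta(L)&=(4\eta b_2-2a_2)\,L\cdot j_1+(4b_1-2\eta a_1)\,L\cdot j_2 .
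\end{aligned}\tag{6}
$$

Here $\Omega^{\alpha\beta}=\Gamma_1^{\mu\alpha\nu}\,\Gamma_{2\,\mu}{}^{\beta}{}_{\nu}$, and $\Gamma_i^{\mu\alpha\nu}$ is the bilinear of the antisymmetrized product of three $\gamma$ matrices on line $i$.

Combine the two quark propagators first:

$$
xD_1+(1-x)D_2=L^2+2L\cdot K+\tfrac14k^2\equiv D_K,\qquad K=xP_1+\eta(1-x)P_2 .
$$

Since $K\cdot q=0$, the remaining integral is an on-shell triangle with a doubled propagator of mass $M$, where $M^2=K^2-k^2/4$. It is expressed through

$$
I_{n,a}=\Gamma(n+\epsilon)\int_0^1\!dz\,dy\,\frac{z^a(1-z)}{\Delta^{n+\epsilon}},\qquad \Delta=z^2M^2+(1-z)^2y(1-y)k^2 .\tag{7}
$$

We abbreviate $G_a=I_{1,a}$, $F_a=I_{2,a+1}$ and $H=\Gamma(1+\epsilon)M^{-2-2\epsilon}/(2\epsilon)$. By Eq. (B1), the graph equals $-\alpha_s^2C_\eta\int_0^1dx\,\mathcal N_\eta$, with

$$
\begin{aligned}
\mathcal N_\eta={}&(4J\,P_1\cdot P_2-2Z)F_0+2\eta JH-\frac{4Z}{k^2}\Big(G_1+\frac{2H}{1-2\epsilon}\Big)-U_\eta(K)F_1\\
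&+\big[\eta(D-2)(K\cdot j_1)(K\cdot j_2)-\Omega^{\alpha\beta}K_\alpha K_\beta\big]F_2+\tfrac12\big[\Omega^\alpha{}_\alpha-\eta(D-2)J\big]G_1 .
\end{aligned}\tag{8}
$$

The vertex and wave function graphs add $(\alpha_s/4\pi)(f_ij_i^\mu+h_ia_iP_i^\mu)$ to $j_i^\mu$, where

$$
f_i=(C_F-\tfrac12C_A)f^A+\tfrac12C_Af^N-C_F(3-2\epsilon)B_m,\qquad h_i=(C_F-\tfrac12C_A)h^A+\tfrac12C_Ah^N .
$$

Set $M=m=m_i$ and $M_x^2=m^2+x(1-x)k^2$. Appendix A gives

$$
\begin{aligned}
f^A&=\Gamma(1+\epsilon)\int_0^1\!\frac{dx}{M_x^{2+2\epsilon}}\Big[\frac{1-2\epsilon}{\epsilon}M_x^2+\frac{2m^2+k^2}{\epsilon}+\frac{8m^2+2k^2}{1-2\epsilon}\Big],\\
h^A&=-2\,\Gamma(1+\epsilon)\,\frac{1+2\epsilon}{1-2\epsilon}\int_0^1\!\frac{dx}{M_x^{2+2\epsilon}},\\
f^N&=5B_m-2B_k+\tfrac12k^2(G_1-G_0),\qquad h^N=4G_1-2(D-2)G_2 .
\end{aligned}\tag{9}
$$

The bubble integrals are $B_m=\Gamma(\epsilon)m^{-2\epsilon}/(1-2\epsilon)$ and $B_k=\Gamma(\epsilon)\Gamma(1-\epsilon)^2k^{-2\epsilon}/\Gamma(2-2\epsilon)$.

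The standard gluon self-energy and the coupling counterterm multiply the tree graph by $1+\alpha_s\Pi/4\pi$, with

$$
\begin{aligned}
\Pi&=\frac{(3D-2)C_A-4(D-2)n_fT_F}{2(D-1)}B_k-\frac{\beta_0}{\epsilon}+\Pi_h,\\
\Pi_h&=-8T_F\Gamma(\epsilon)\sum_h\Big[\int_0^1\!dx\,\frac{x(1-x)}{(m_h^2+x(1-x)k^2)^{\epsilon}}-\frac{m_h^{-2\epsilon}}{6}\Big].
\end{aligned}\tag{10}
$$

The sum runs over the heavy flavors, and $\beta_0=\frac{11}3C_A-\frac43n_fT_F$.

### B. The effective theory calculation

For the uncrossed box put $\tau=Wx-E_2$. Then

$$
K=(\tau,\mathbf P),\qquad M^2=\tau^2-p^2 .
$$

The mass $M$ vanishes inside the integration range, and this is the Coulomb singularity. We isolate it by writing $\int_0^1=\int_{-\infty}^{\infty}-\int_{\mathcal C}$, where $\mathcal C=(-\infty,0]\cup[1,\infty)$.

The integral over the whole line is a $d$-dimensional loop:

$$
-\alpha_s^2\int_{-\infty}^\infty\!dx\,\mathcal N_-=(4\pi\alpha_s)^2\!\int\!\frac{d^d\ell}{(2\pi)^d}\frac{N_-(L^0=0,\ \mathbf L=\boldsymbol\ell-\mathbf P)}{2W\,(\boldsymbol\ell-\mathbf p)^2(\boldsymbol\ell-\mathbf p')^2(p^2-\ell^2+i0)} .\tag{11}
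$$

To prove this, take $p^2<0$ and $-\frac12<\epsilon<0$ in the parameter integrals, so that they converge absolutely.

- The momentum shift turns $L^0$ into $-z\tau$, so terms linear in $L^0$ vanish by symmetry.
- The $(L^0)^2$ term is $z^2\tau^2\Gamma(2+\epsilon)\Delta^{-2-\epsilon}-\frac12\Gamma(1+\epsilon)\Delta^{-1-\epsilon}$. This is the $\tau$ derivative of $-\frac12\tau\Gamma(1+\epsilon)\Delta^{-1-\epsilon}$, and integrates to zero.
- In the other terms we use
$$
\int d\tau\,\frac{\Gamma(n+\epsilon)}{\Delta^{n+\epsilon}}=\frac{\sqrt\pi}{z}\,\frac{\Gamma(n-\frac12+\epsilon)}{\Delta^{n-1/2+\epsilon}}\bigg|_{\tau=0}.
$$

The outcome is the Feynman-parameter form of the right side of Eq. (11). Continuation to $p^2+i0$ completes the proof.

Equation (11), times $\mathcal T^2$, differs from the iteration in Eq. (4) by

$$
(4\pi\alpha_s\mathcal T)^2\!\int\!\frac{d^d\ell}{(2\pi)^d}\frac{R(\boldsymbol\ell)}{(\boldsymbol\ell-\mathbf p)^2(\boldsymbol\ell-\mathbf p')^2},\qquad
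R=\frac{N_-|_{L^0=0}}{2W(p^2-\ell^2)}-\frac{\bar{\mathcal J}(\mathbf p',\boldsymbol\ell)\,\bar{\mathcal J}(\boldsymbol\ell,\mathbf p)}{W(p)-W(\ell)} .\tag{12}
$$

The function $R$ has no pole at $\ell^2=p^2$. By Eq. (C1), $N_-$ equals $4E_1E_2\bar{\mathcal J}\bar{\mathcal J}$ up to a multiple of $\ell^2-p^2$, while $dW/dp^2=W/(2E_1E_2)$. The two residues therefore cancel, and $R$ is a convergent power series in the momenta.

Any term of $R$ that cancels one of the two denominators in Eq. (12) gives a scaleless integral. We may thus set $\mathbf L\cdot\mathbf k=0$ and $\mathbf L^2=-k^2/4$ in $R$, and average over the directions transverse to $\mathbf k$. Let $\langle R\rangle$ be the average of $R(\mathbf P+\frac i2k\,\mathbf n)$ over unit vectors $\mathbf n\perp\mathbf k$. Then Eq. (12) equals $\alpha_s^2\mathcal T^2I_k\langle R\rangle$, where the remaining bubble integral is

$$
I_k=\frac{2\sqrt\pi\,\Gamma(\frac12+\epsilon)\Gamma(\frac12-\epsilon)^2}{\Gamma(1-2\epsilon)\,k^{1+2\epsilon}}\ \xrightarrow{\ \epsilon\to0\ }\ \frac{2\pi^2}{k}.\tag{13}
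$$

### C. The matching condition

Collecting terms, the one-loop potential for distinct flavors is

$$
\boxed{\begin{aligned}
\frac{V_1}{\alpha_s^2}={}&\frac{\mathcal T}{k^2}\Big[(\Pi+f_1+f_2)J+h_1a_1b_2+h_2a_2b_1\Big]\\
&+\mathcal T^2\big(\mathcal B_-+I_k\langle R\rangle\big)-\big(\mathcal T^2+\tfrac12C_A\mathcal T\big)\mathcal B_+,\\
\mathcal B_-={}&\int_{\mathcal C}dx\,\mathcal N_-,\qquad \mathcal B_+=\int_0^1dx\,\mathcal N_+ .
\end{aligned}}\tag{14}
$$

No expansion in $v$ or $\epsilon$ has been made.

We now show that, in a neighborhood of threshold,

$$
V_1=\frac1{k^2}\Big[V_{\rm h}+k^{-2\epsilon}\big(V_{\rm e}+k\,V_{\rm o}\big)\Big],\tag{15}
$$

where $V_{\rm h}$, $V_{\rm e}$ and $V_{\rm o}$ are convergent power series in the components of $\mathbf p$ and $\mathbf k$.

By Eq. (B3), each $I_{n,a}$ has this form, as a series in $k/M$ that converges for $k<2|M|$. It remains to bound $M$ from below.

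- In the crossed box, $M^2=[xm_1+(1-x)m_2]^2+2x(1-x)(p_1\cdot p_4-m_1m_2)$. The last bracket vanishes at threshold.
- On the two branches of $\mathcal C$, use $M$ itself as the integration variable. Its ranges are $[m_1,\infty)$ and $[m_2,\infty)$, and $|dx|=M\,dM/(W\sqrt{M^2+p^2})$ is analytic for $|p^2|<\min m_i^2$. At large $M$ the integrand is uniformly $O(M^{-2-2\epsilon})$, which is integrable for $-\frac12<\epsilon<0$.

The series therefore converge uniformly for small complex momenta, and can be integrated term by term. The spinor bilinears, the integrals over $M_x$, $\Pi_h$ and $\langle R\rangle$ are analytic near threshold. This proves Eq. (15).

In particular, the logarithms of $p$, the Coulomb phase and the denominators $4p^2-k^2$ of the box amplitude cancel at every order. The term $V_{\rm h}$ is the hard contribution. The soft term $V_{\rm e}$ corresponds to the soft loops of Ref. [1], and $V_{\rm o}$ extends the $1/(mk)$ potential to all orders.

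### D. Annihilation

For equal flavors the annihilation graphs are the crossed quark-quark graphs. Replace $\bar u(p_3)$ by $\bar v(-p_3)$, $u(p_2)$ by $v(-p_2)$, $k^2$ by $-W^2-i0$, and $\mathcal T$ by $T^A\otimes T^A$. Equations (5)–(10) used only the Dirac equation and remain valid.

Both boxes now have $M^2=m^2+O(m^2v^2)$ for $0\le x\le1$. The $I_{n,a}$ are analytic at $W^2=4M^2$. To see this, rotate $z/(1-z)$ into the lower half plane, where $\Delta$ has no zeros away from the endpoints.

Only the abelian vertex and the loop of the annihilating flavor have a heavy-pair threshold. In both, $M_x^2=W^2(x-\frac12)^2-p^2$. The argument of Sec. II B applies to them, with the integrals defined term by term by continuation in $\epsilon$. The analog of Eq. (12) now has at most one gluon denominator, so it is scaleless.

The annihilation potential is therefore the crossed form of Eq. (14), with three changes:

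1. Replace $\mathcal B_-$ by $-\int_0^1dx\,\mathcal N_-$.
2. Omit $\langle R\rangle$.
3. Replace $\int_0^1dx$ by $-\int_{\mathcal C}dx$ in $f^A$, $h^A$ and the annihilating-flavor term of $\Pi_h$.

As a check, at threshold $K=0$ and Eq. (B4) gives $m^2G_0=\Lambda/2$ and $m^2G_1=(\Lambda+2)/6$, with $\Lambda=i\pi-2\ln2$. For one heavy flavor and $\mu=m$, the tree graph is multiplied by

$$
1+\frac{\alpha_s}{4\pi}\Big[\frac{109}9C_A-16C_F-\frac{32}9T_F-n_fT_F\Big(\frac{20}9+\frac43\Lambda\Big)\Big].
$$

The $\Omega$ term supplies the two-gluon contribution, proportional to $i\pi+2-2\ln2$. The coefficients displayed agree with the annihilation entries of Ref. [1].

## III. Expansion in four dimensions

We return to the scattering channel. Let $\Lambda=\ln(M^2/k^2)$, and let $s_i^\mu$ be the axial current on line $i$. In four dimensions

$$
\Omega^{\alpha\beta}=2(g^{\alpha\beta}A-s_2^\alpha s_1^\beta),\qquad A=s_1\cdot s_2,\qquad P_i\cdot s_i=0 .
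$$

With Eq. (B4), the integrand (8) becomes

$$
\begin{aligned}
\mathcal N_\eta={}&\frac{4w_\eta J}{k^2M^2}\Big(\ln\frac{k^2}{\mu^2}-\frac1\epsilon\Big)-\frac{4Z}{k^2M^2}-\frac{\eta J\Lambda}{M^2}-[2Z+U_\eta(K)]F_1+(3A-\eta J)G_1\\
&+2\big[\eta(K\cdot j_1)(K\cdot j_2)-K^2A+\eta x(1-x)(P_2\cdot s_1)(P_1\cdot s_2)\big]F_2 ,
\end{aligned}\tag{16}
$$

where $w_-=p_1\cdot p_2$ and $w_+=p_1\cdot p_4$.

Define $\varphi(\cosh\chi)=\chi\coth\chi$, together with $\varphi_\pm=\varphi(w_\pm/m_1m_2)$ and $\varphi_i=\varphi(1+k^2/2m_i^2)$. The integral of $w_\eta/M^2$ over the appropriate contour is $\varphi_\eta$. All poles in Eq. (14) multiply the $D$-dimensional $J$, and we subtract them minimally in that form. The result is

$$
V_1=\alpha_s^2\Big[\frac{\mathcal T\,\Phi\,J}{k^2}+\mathcal W\Big],\tag{17}
$$

where $\mathcal W$ is finite and independent of $\mu$, and

$$
\begin{aligned}
\Phi={}&\big[4\mathcal T(\varphi_--\varphi_+)-2C_A(\varphi_+-1)\big]\ln\frac{k^2}{\mu^2}+(2C_F-C_A)\sum_i(\varphi_i-1)\ln\frac{\mu^2}{m_i^2}\\
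&+\beta_0\ln\frac{\mu^2}{k^2}+\frac{31C_A-20n_fT_F}{9}+\Pi_h .
\end{aligned}\tag{18}
$$

The first line is the one-loop ultrasoft logarithm to all orders in $v$. It has the known infrared structure of massive amplitudes [15], with the Coulomb phase removed.

The spin operators used below are

$$
\sigma_{12}=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2,\quad \lambda_i=i\boldsymbol\sigma_i\cdot(\mathbf P\times\mathbf k),\quad \Sigma=k^2\sigma_{12}-\boldsymbol\sigma_1\cdot\mathbf k\,\boldsymbol\sigma_2\cdot\mathbf k,\quad \Xi=\boldsymbol\sigma_1\cdot\mathbf P\,\boldsymbol\sigma_2\cdot\mathbf P,
$$

and $\lambda=\lambda_1+\lambda_2$.

### A. Orders $v$ and $v^3$

Let $m_r$ be the reduced mass, $\rho_i=m_r/m_i$ and $\nu=\rho_1\rho_2$. The terms odd in $k$ are evaluated in Appendix C 1. At order $v$,

$$
\mathcal W^{(1)}=\frac{\pi^2}{m_rk}\Big(\nu\,\mathcal T^2+\frac12C_A\mathcal T\Big).\tag{19}
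$$

For equal masses this is the $1/(mk)$ potential of Ref. [1]. At order $v^3$,

$$
\begin{aligned}
\mathcal W^{(3)}=\frac{\pi^2}{8m_r^3k}\bigg\{&\mathcal T^2\Big[4\nu(1+3\nu)p^2-\Big(\frac54+\nu+2\nu^2\Big)k^2-2\nu\sum_i(3\rho_i^2+5\nu)\lambda_i\\
&\qquad-\frac\nu4(1+12\nu)\Sigma-\frac\nu2(1-4\nu)k^2\sigma_{12}\Big]\\
&+C_A\mathcal T\Big[(1+4\nu)p^2-\frac{7-10\nu}{4}k^2-2\nu\lambda\Big]\bigg\}.
\end{aligned}\tag{20}
$$

For the equal-mass singlet, use $X_1+X_2=2p^2-k^2-\lambda$ and $Y=k^2-\Sigma$ to rewrite this as

$$
\frac{\pi^2C_F}{m^3k}\Big[-\Big(C_A+\frac{C_F}4\Big)p^2+\frac{5C_A-7C_F}{8}k^2+\Big(C_F-\frac{C_A}2\Big)(X_1+X_2)+\frac{C_F}4Y\Big].
$$

The first three coefficients, and the absence of a separate $\sigma_{12}$ term, agree with the $\epsilon\to0$ limit of Ref. [6]. For any masses the $C_A$ part of Eq. (20) has no spin-spin term. The same holds for the result of Escario *et al.* [8] with tree-level Wilson coefficients.

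### B. Orders $v^2$ and $v^4$

Set $m_1=m_2=m=1$ and $l=\ln(m^2/k^2)$. The terms even in $k$ are

$$
\mathcal W^{\rm even}=\mathcal T^2\mathcal W_1+C_A\mathcal T\,\mathcal W_2+C_F\mathcal T\,\mathcal W_3 .\tag{21}
$$

They are derived in Appendix C 2 and listed in Table I. The first term of Eq. (17) is expanded using

$$
\varphi(1+2y)=1+\tfrac43y-\tfrac45y^2+\dots,\qquad \Pi_h=T_F\sum_h\Big(\frac{4k^2}{15m_h^2}-\frac{k^4}{35m_h^4}+\dots\Big).
$$

Here $y=p^2$, $\mathbf P^2$ and $k^2/4$ for $\varphi_-$, $\varphi_+$ and $\varphi_i$ respectively. We also need $J=1+J_2+J_4+\dots$, where

$$
\begin{aligned}
J_2&=p^2-\tfrac12k^2-\tfrac34\lambda-\tfrac14\Sigma,\\
J_4&=-p^4+\tfrac7{16}p^2k^2+\tfrac1{64}k^4+\big(\tfrac{11}{16}p^2+\tfrac1{32}k^2\big)\lambda+\big(\tfrac3{16}p^2+\tfrac1{64}k^2\big)\Sigma+\tfrac1{16}k^2\Xi .
\end{aligned}\tag{22}
$$

**Table I.** Coefficients of the operators in Eq. (21). The first four rows carry $1/m^2$ and the others $1/m^4$.

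| Operator | $\mathcal W_1$ | $\mathcal W_2$ | $\mathcal W_3$ |
|---|---|---|---|
| $1$ | $1-l$ | $-\frac32-\frac74l$ | $0$ |
| $\sigma_{12}$ | $-1$ | $\frac12+\frac14l$ | $0$ |
| $\lambda/k^2$ | $0$ | $l$ | $-2$ |
| $\Sigma/k^2$ | $0$ | $-\frac12+\frac12l$ | $-1$ |
| $p^2$ | $-\frac{13}9-\frac53l$ | $-\frac{13}3-\frac{15}4l$ | $1$ |
| $k^2$ | $\frac{31}{36}+\frac{17}{12}l$ | $\frac{841}{360}+\frac{49}{24}l$ | $-\frac9{20}$ |
| $\lambda$ | $-\frac43-\frac14l$ | $\frac{23}{24}+\frac12l$ | $\frac1{12}$ |
| $p^2\lambda/k^2$ | $0$ | $-\frac12l$ | $1$ |
| $p^2\sigma_{12}$ | $\frac{17}9$ | $-\frac23-\frac5{12}l$ | $0$ |
| $k^2\sigma_{12}$ | $\frac1{12}+\frac1{12}l$ | $\frac1{24}+\frac1{24}l$ | $0$ |
| $\Sigma$ | $-\frac{19}{18}-\frac7{12}l$ | $-\frac1{24}-\frac14l$ | $\frac16$ |
| $p^2\Sigma/k^2$ | $0$ | $\frac56$ | $0$ |
| $\Xi$ | $-\frac{34}9$ | $-\frac13+\frac13l$ | $1$ |

At order $v^2$, Eqs. (17), (18) and (21) reproduce the sum of the direct QCD graphs of Ref. [1], once the gluon mass used there is set to $\mu$ and the heavy flavor is decoupled. The box, crossed box and non-abelian vertex also agree individually. To our knowledge the non-abelian terms of order $v^4$ have not been given before.

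## IV. Terms that vanish on-shell

Suppose terms that vanish on-shell are added to Eq. (3), each a polynomial divided by a power of $k^2$. The residue of the iteration at $\ell^2=p^2$ is unchanged. The change in $V_1$ is then a sum of two-propagator integrals with polynomial numerators. Each is $k^{d}$ times a polynomial and an integer power of $k^2$.

Only $V_{\rm o}$ in Eq. (15) therefore depends on this choice. The on-shell values of $V_{\rm h}$ and $V_{\rm e}$, and hence Table I, do not. If the added terms have only a simple pole in $k^2$, Eq. (14) holds as written with the new $\bar{\mathcal J}$ in Eq. (12). This extends to all orders the transformations of the $1/(mk)$ potential discussed in Ref. [1].

## V. The quark-quark potential and QED

For two quarks, Eq. (14) applies with $\mathcal T=T^A\otimes T^A$. Its eigenvalues are $(N_c-1)/2N_c$ and $-(N_c+1)/2N_c$. There is no annihilation, and for identical quarks the result is antisymmetrized.

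For charges $Q_1$ and $Q_2$ in QED, put $\mathcal T=Q_1Q_2$ and $C_A=0$. Replace $C_F$ by $Q_i^2$ on line $i$, and $T_F$ by the squared charge in each loop. At order $1/m^4$, the coefficient of $\mathcal T^2\ln k^2$ in Eq. (17) contains $-\frac34\lambda+\frac14\Sigma$. These terms give the long-range spin-orbit and tensor operators known from the $m\alpha^7$ fine structure of helium [9].

## VI. Conclusion

The one-loop heavy-quark potential has been obtained to all orders in $v$, for arbitrary masses, spin and color. Its expansion converges near threshold, and any order follows from Eqs. (14) and (B3) by elementary integrations.

Equation (20) is the four-dimensional limit of the $\alpha_s^2/m^3$ term required for the $B_c$ spectrum at N$^4$LO. Table I belongs to the N$^5$LO quarkonium Hamiltonian. The higher orders in $\epsilon$ needed for divergent insertions are contained in Eq. (14). Complete predictions at these orders also require multi-loop and ultrasoft contributions, which we have not computed.

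## Appendix A: Numerators

The Dirac equation gives $\bar u_3\gamma^\mu(\not\!P_1+\not\!L+m_1)\gamma^\nu u_1=S_1^{\mu\nu}+\Theta_1^{\mu\nu}$, with

$$
\begin{aligned}
S_1^{\mu\nu}&=(P_1+L)^\mu j_1^\nu+(P_1+L)^\nu j_1^\mu-g^{\mu\nu}L\cdot j_1,\\
\Theta_1^{\mu\nu}&=\tfrac12(q^\mu j_1^\nu-q^\nu j_1^\mu)+\Gamma_1^{\mu\alpha\nu}L_\alpha .
\end{aligned}
$$

It also gives $q_\mu\Gamma_1^{\mu\alpha\nu}=2(j_1^\alpha P_1^\nu-j_1^\nu P_1^\alpha)$. On line 2, replace $q\to-q$ and $L\to\eta L$. It follows that $\Omega^{\alpha\beta}q_\alpha q_\beta=-8Z$. With $l_i=L\cdot j_i$,

$$
\begin{aligned}
S_1\cdot S_2={}&2J(P_1+L)\cdot(P_2+\eta L)+2b_1b_2+2\eta l_1b_2+2l_2b_1-2\eta l_2a_1-2l_1a_2+\eta(D-2)l_1l_2,\\
\Theta_1\cdot\Theta_2={}&\tfrac12k^2J-2\eta(l_2b_1-J\,L\cdot P_2)-2(l_1b_2-J\,L\cdot P_1)+\eta\,\Omega^{\alpha\beta}L_\alpha L_\beta .
\end{aligned}
$$

Then $N_\eta=S_1\cdot S_2-\eta\,\Theta_1\cdot\Theta_2$. Using $2L^2=D_g+D_{g'}+k^2/2$ gives Eq. (6).

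The abelian vertex, with gluon momentum $\ell$, has numerator

$$
4p_1\cdot p_3\,\gamma^\mu+2\gamma^\mu\!\not\!\ell\not\!p_3+2\!\not\!p_1\!\not\!\ell\,\gamma^\mu+(2-D)(2\ell^\mu\!\not\!\ell-\ell^2\gamma^\mu).
$$

The shift $\ell\to\ell-z[xp_1+(1-x)p_3]$ leaves the denominator $(\ell^2-z^2M_x^2)^3$. Integrating over $\ell$ and $z$ gives $f^A$ and $h^A$.

Contracting $S_1+\Theta_1$ with the three-gluon vertex gives the non-abelian graph,

$$
-\int_L\frac{j_1^\mu(\frac32k^2+4P_1\cdot L-2L^2)+4a_1L^\mu-8l_1P_1^\mu+(4-2D)l_1L^\mu}{D_gD_{g'}D_1}.
$$

The numerators $1$, $L^\mu$ and $L^2$ integrate to $-G_0$, $P_1^\mu G_1$ and $B_m-k^2G_0/4$. The numerator $L^\mu L^\nu$ gives $-P_1^\mu P_1^\nu G_2+\frac12g^{\mu\nu}G_g$, plus a $q^\mu q^\nu$ term that drops out. Contraction with $P_1$, $q$ and the metric yields

$$
2P_1^2G_1=B_k-B_m+\tfrac12k^2G_0,\qquad (D-2)G_g=B_m+\tfrac12k^2(G_1-G_0).
$$

These give $f^N$ and $h^N$.

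In three space dimensions, with $\delta_i=k^2/2+\lambda_i$, the bilinears are exactly

$$
\begin{gathered}
j_i^0=1-\frac{\delta_i}{2E_ie_i},\qquad a_i=\frac{m_i}{E_i}\Big(m_i+\frac{\delta_i}{2e_i}\Big),\qquad b_i=\frac1{E_i}\Big(w_--\frac{(W+m_i)\delta_i}{2e_i}\Big),\\
J=j_1^0j_2^0+\frac{4p^2+k^2-2\delta_1-2\delta_2-\Sigma}{4E_1E_2},\qquad s_1^0=\frac{\boldsymbol\sigma_1\cdot\mathbf P}{E_1},\qquad s_2^0=-\frac{\boldsymbol\sigma_2\cdot\mathbf P}{E_2},\\
\mathbf s_i=\frac{m_i}{E_i}\boldsymbol\sigma_i+\frac{k^2\boldsymbol\sigma_i-\mathbf k\,\boldsymbol\sigma_i\cdot\mathbf k+4\mathbf P\,\boldsymbol\sigma_i\cdot\mathbf P+2i\,\mathbf P\times\mathbf k}{4E_ie_i}.
\end{gathered}\tag{A1}
$$

We also use $\lambda_1\lambda_2=k^2\Xi-\mathbf P^2\Sigma$.

## Appendix B: Integrals

Write $\{X\}=\int_LX/(D_gD_{g'}D_K^2)$. The shift $L\to L-zK-(1-z)(y-\frac12)q$ gives

$$
\begin{gathered}
\{1\}=F_0,\qquad\{L^\mu\}=-K^\mu F_1,\qquad\{D_g\}=\{D_{g'}\}=H,\\
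\{L^\mu L^\nu\}=K^\mu K^\nu F_2-\tfrac12g^{\mu\nu}G_1-\frac{q^\mu q^\nu}{k^2}\Big(\frac{G_1}2+\frac{H}{1-2\epsilon}\Big).
\end{gathered}\tag{B1}
$$

The last coefficient follows from $2L\cdot q=D_g-D_{g'}$, which gives $\{(L\cdot q)^2\}=-k^2H/(2-4\epsilon)$.

Let $r=k^2/M^2$ and $c=a+1-2n-2\epsilon$. Splitting the two terms of $\Delta$ by a Mellin–Barnes integral gives

$$
I_{n,a}=\frac{M^{-2n-2\epsilon}}{\Gamma(c+2)}\int\frac{dw}{2\pi i}\,\Gamma(-w)\Gamma(n+\epsilon+w)\Gamma(1+w)^2\Gamma(c-2w)\,r^w .\tag{B2}
$$

Close the contour on the poles at $w=j$ and $w=w_j=(c+j)/2$:

$$
\begin{aligned}
I_{n,a}=\frac{M^{-2n-2\epsilon}}{\Gamma(c+2)}\sum_{j\ge0}(-1)^j\Big[&j!\,\Gamma(n+\epsilon+j)\Gamma(c-2j)\,r^j\\
&+\frac{1}{2\,j!}\Gamma\Big(\frac{a+1+j}2\Big)\Gamma(-w_j)\Gamma(1+w_j)^2\,r^{w_j}\Big].
\end{aligned}\tag{B3}
$$

The first series is hard and the second is soft. By Stirling's formula both converge for $|r|<4$.

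In $F_0$ the prefactor is $1/\Gamma(-2\epsilon)$, so only the first soft pole survives as $\epsilon\to0$. Together with the contraction identities, this gives in four dimensions

$$
\begin{gathered}
F_0=\frac{\ln(k^2/\mu^2)-1/\epsilon}{k^2M^2},\qquad F_1=-\frac{\partial G_0}{\partial M^2},\qquad F_2=-\frac{\partial G_1}{\partial M^2},\\
2K^2F_1=G_0-\frac{\Lambda}{2M^2},\qquad G_1=\frac{\Lambda}{2M^2}+\frac{k^2F_1}2,\qquad 8K^2G_2=4+k^2(3G_1-G_0).
\end{gathered}\tag{B4}
$$

The two expressions for $F_1$ form a differential equation for $G_0$. Its integration constant is fixed by the leading term of Eq. (B3), and

$$
G_0=\frac{\pi^2/3+\theta^2/4+{\rm Li}_2(e^{-\theta})}{k|K|},\qquad \sinh\frac\theta2=\frac k{2M},\qquad |K|=\sqrt{K^2}.
$$

The parts odd in $k$ are exactly

$$
G_0^{\rm o}=\frac{\pi^2}{2k|K|},\qquad G_1^{\rm o}=\frac{\pi^2k}{8|K|^3},\qquad G_2^{\rm o}=\frac{\pi^2k(3k^2-4K^2)}{64|K|^5}.\tag{B5}
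$$

The even parts begin

$$
\begin{aligned}
M^2G_0^{\rm e}&=-\tfrac12\Lambda-1+r\big(\tfrac1{12}\Lambda+\tfrac5{36}\big)+\dots,\\
M^2G_1^{\rm e}&=\tfrac12\Lambda-\tfrac14r(\Lambda+1)+r^2\big(\tfrac1{12}\Lambda+\tfrac7{72}\big)+\dots,\\
M^2G_2^{\rm e}&=\tfrac12+\tfrac14r\Lambda-r^2\big(\tfrac16\Lambda+\tfrac19\big)+\dots
\end{aligned}\tag{B6}
$$

## Appendix C: The individual contributions

### 1. Terms odd in $k$

Set $m_r=1$. Through order $v^3$, Eqs. (16) and (B5) give

$$
\mathcal N_\eta^{\rm o}=\frac{\pi^2}{8k|K|^3}\big[-2U_\eta(K)+\Sigma+2\eta k^2\big].
$$

The integrals needed are

$$
\begin{gathered}
\int_0^1\!dx\,\frac{K^\mu}{|K|^3}=\frac{P_1^\mu/|P_1|+P_2^\mu/|P_2|}{|P_1||P_2|+P_1\cdot P_2},\qquad \int_{\mathcal C}\!dx\,\frac{\tau}{|K|^3}=\frac1W\Big(\frac1{|P_1|}-\frac1{|P_2|}\Big),\\
\int_{\mathcal C}\frac{dx}{|K|^3}=\frac1W\sum_i\frac1{|P_i|(E_i+|P_i|)} .
\end{gathered}
$$

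At leading order $\int_0^1dx/|K|^3=\nu/2$. Expanding with Eq. (A1),

$$
\begin{aligned}
\frac{8k}{\pi^2}\mathcal B_+^{\rm o}={}&-4-2(1+2\nu)p^2+\tfrac12(3-\nu)k^2+2\textstyle\sum_i\rho_i\lambda_i+\tfrac12\nu\Sigma,\\
\frac{8k}{\pi^2}\mathcal B_-^{\rm o}={}&-4(1-4\nu)-2(1-4\nu^2)p^2+\tfrac12(3-11\nu+4\nu^2)k^2\\
&+2\textstyle\sum_i(\rho_i^4+\nu-2\nu^2)\lambda_i+\tfrac12\nu(1-2\nu)\Sigma .
\end{aligned}
$$

The non-abelian vertex on line 1 contributes $C_A\mathcal T\pi^2m_1^2(3a_1b_2/P_1^2-J)/(8k|P_1|^3)$ to $\mathcal W$. The two lines together give

$$
\frac{\pi^2C_A\mathcal T}{8k}\Big[2+2\nu p^2-\big(1-\tfrac94\nu\big)k^2+(\rho_1-\rho_2)(\rho_1\lambda_1-\rho_2\lambda_2)+\tfrac14\nu\Sigma\Big].
$$

For $R$, let $t=\ell^2-p^2$ and $\tilde u=(e\chi,\ \boldsymbol\sigma\cdot\boldsymbol\ell\,\chi)/\sqrt{2Ee}$, with $E$ evaluated at $p$. In any dimension,

$$
E\gamma^0-\boldsymbol\ell\cdot\boldsymbol\gamma+m=2E\sum_{\rm spins}\tilde u\bar{\tilde u}+\frac te\,\frac{1-\gamma^0}2 .\tag{C1}
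$$

Taking the first term on both lines gives $4E_1E_2\mathcal J_{p^2}(\mathbf p',\boldsymbol\ell)\mathcal J_{p^2}(\boldsymbol\ell,\mathbf p)$. Combined with the second term of $R$, this defines $R_a$. Taking the last term of Eq. (C1) on one line gives $R_b$, and on both lines $R_c$. To the order required,

$$
\begin{aligned}
R_a&=-\frac\nu2+\frac{1-2\nu}8p^2+\frac{5-16\nu+4\nu^2}{32}\,t-\frac14\sum_i(\rho_i^4+\nu\rho_i^2+\nu)\bar X_i-\frac\nu8\bar Y,\\
R_b&=\tfrac12\rho_1^2O_1'O_1+(1\leftrightarrow2),\qquad R_c=-\tfrac18\nu^2t\,\sigma_{12}^2,\\
O_1&=\tfrac12\boldsymbol\sigma_1\cdot[\mathbf p+\rho_2\boldsymbol\ell+i\rho_2\boldsymbol\sigma_2\times(\boldsymbol\ell-\mathbf p)],\\
O_1'&=\tfrac12\boldsymbol\sigma_1\cdot[\mathbf p'+\rho_2\boldsymbol\ell+i\rho_2\boldsymbol\sigma_2\times(\mathbf p'-\boldsymbol\ell)].
\end{aligned}
$$

A bar denotes the mean over the two exchanges. From $\langle L^aL^b\rangle=(k^ak^b-k^2\delta^{ab})/8$ we find

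$$
\begin{gathered}
\langle t\rangle=-\tfrac12k^2,\qquad\langle\bar X_i\rangle=\mathbf P^2-\tfrac12\lambda_i,\qquad\langle\bar Y\rangle=\tfrac18(2k^2\sigma_{12}-3\Sigma),\\
4\langle O_1'O_1\rangle=(1+\rho_2)^2\mathbf P^2-\tfrac14(1+5\rho_2^2)k^2-(1+\rho_2)\big(\lambda_1+\rho_2\lambda_2+\tfrac12\rho_2\Sigma\big)+\rho_2^2k^2\sigma_{12}.
\end{gathered}
$$

Hence

$$
\begin{aligned}
8\langle R\rangle={}&-4\nu+2\nu^2p^2-\big(\tfrac58-2\nu+2\nu^2\big)k^2-\nu\textstyle\sum_i(\rho_i^2+2\nu)\lambda_i\\
&-\nu\big(\tfrac18+\nu\big)\Sigma-\tfrac14\nu(1-4\nu)k^2\sigma_{12}.
\end{aligned}
$$

Adding these contributions in Eq. (14) gives Eqs. (19) and (20).

### 2. Terms even in $k$

Set $m_1=m_2=1$ and $\delta=k^2+\lambda$. To the accuracy needed, Eq. (A1) gives

$$
\begin{gathered}
A=-(1-p^2)\sigma_{12}-\tfrac14(\Sigma+\lambda)-2\Xi,\qquad (P_2\cdot s_1)(P_1\cdot s_2)=-4\Xi,\\
4Z=-(1-p^2)\Sigma-k^2\big[\tfrac14(\Sigma+\lambda)+2\Xi\big].
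\end{gathered}
$$

Terms odd under $x\to1-x$ drop out of both integrals. For the crossed box we may then use

$$
M^2=1+4x(1-x)\mathbf P^2,\qquad U_+=4+16p^2-4\delta,\qquad (K\cdot j_1)(K\cdot j_2)=1+p^2-\tfrac14\delta .
$$

On $\mathcal C$ we have

$$
U_-=12p^2-3\delta,\qquad (K\cdot j_1)(K\cdot j_2)=M^2\big(1-\tfrac14\delta\big)+p^2,\qquad x(x-1)=\tfrac14(M^2-1).
$$

The two branches combine into $\int_1^\infty dM\,[1-\frac12p^2(1+M^{-2})]$, and $\int_1^\infty dM\,M^{-n}\Lambda=l/(n-1)+2/(n-1)^2$.

A hat indicates that the first term of Eq. (16), already included in $\Phi$, is omitted. Inserting Eq. (B6),

$$
\begin{aligned}
\hat{\mathcal B}_+={}&\frac\Sigma{k^2}+1+\tfrac32l-\big(1+\tfrac12l\big)\sigma_{12}+\big(\tfrac{20}3+\tfrac92l\big)p^2-\big(\tfrac{97}{36}+\tfrac{13}6l\big)k^2-\big(\tfrac74+\tfrac54l\big)\lambda\\
&+\big(\tfrac43+\tfrac56l\big)p^2\sigma_{12}-\tfrac1{12}(1+l)k^2\sigma_{12}-\tfrac1{12}\Sigma-\frac{5p^2\Sigma}{3k^2}+\big(\tfrac23-\tfrac53l\big)\Xi,\\
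\hat{\mathcal B}_-={}&\frac\Sigma{k^2}+\big(2+\tfrac12l\big)(1-\sigma_{12})+\big(\tfrac{47}9+\tfrac{17}6l\big)p^2-\big(\tfrac{11}6+\tfrac34l\big)k^2-\big(\tfrac{37}{12}+\tfrac32l\big)\lambda\\
&+\big(\tfrac{29}9+\tfrac56l\big)p^2\sigma_{12}-\big(\tfrac{41}{36}+\tfrac7{12}l\big)\Sigma-\frac{5p^2\Sigma}{3k^2}-\big(\tfrac{28}9+\tfrac53l\big)\Xi .
\end{aligned}
$$

For the vertices, let $g=f+h-(3-2\epsilon)B_m$, omitting the logarithm already included in $\Phi$. Equation (9) gives

$$
\begin{aligned}
g^A&=\tfrac12k^2-\tfrac{11}{60}k^4,& h^A&=-2+\tfrac13k^2,\\
g^N&=-\big(\tfrac12+\tfrac32l\big)k^2+\big(\tfrac{23}{36}+\tfrac56l\big)k^4,& h^N&=2l-2-(1+2l)k^2 .
\end{aligned}
$$

The $h$ terms multiply the structure

$$
\mathcal M=2J-a_1b_2-a_2b_1=-\tfrac12k^2-\lambda-\tfrac12\Sigma+\tfrac12p^2\lambda+\tfrac18k^2(k^2+2\lambda+\Sigma+4\Xi).
$$

The entries of Table I are then

$$
\begin{gathered}
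\mathcal W_1=\hat{\mathcal B}_--\hat{\mathcal B}_+,\qquad \mathcal W_3=\frac{2g^AJ-h^A\mathcal M}{k^2},\\
\mathcal W_2=-\frac12\hat{\mathcal B}_++\frac{2(g^N-g^A)J-(h^N-h^A)\mathcal M}{2k^2}.
\end{gathered}
$$

## References

[1] A. V. Manohar and I. W. Stewart, hep-ph/0003032.

[2] W. E. Caswell and G. P. Lepage, Phys. Lett. B **167**, 437 (1986); G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[3] A. Pineda and J. Soto, Nucl. Phys. Proc. Suppl. **64**, 428 (1998); M. E. Luke, A. V. Manohar and I. Z. Rothstein, hep-ph/9910209.

[4] S. N. Gupta and S. F. Radford, Phys. Rev. D **24**, 2309 (1981); S. Titard and F. J. Ynduráin, Phys. Rev. D **49**, 6007 (1994); A. Pineda and J. Soto, Phys. Rev. D **58**, 114011 (1998).

[5] B. A. Kniehl, A. A. Penin, V. A. Smirnov and M. Steinhauser, hep-ph/0203166; M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791; C. Peset, A. Pineda and M. Stahlhofen, arXiv:1511.08210.

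[6] G. Mishima, Y. Sumino and H. Takaura, arXiv:2407.00723, including the Supplemental Material.

[7] Y. Sumino and T. Ueda, arXiv:2604.23303.

[8] A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, hep-ph/0403080; J. M. Escario, A. Maier, C. Peset and A. Pineda, arXiv:2603.08846.

[9] K. Pachucki, physics/0603090; K. Pachucki and V. A. Yerokhin, arXiv:0905.3046; V. Patkóš, V. A. Yerokhin and K. Pachucki, arXiv:2004.12728.

[10] M. L. G. Redhead, Proc. Roy. Soc. A **220**, 219 (1953); P. van Nieuwenhuizen, Nucl. Phys. B **28**, 429 (1971).

[11] R. Blankenbecler and R. Sugar, Phys. Rev. **142**, 1051 (1966); I. T. Todorov, Phys. Rev. D **3**, 2351 (1971).

[12] G. Feinberg and J. Sucher, Phys. Rev. D **38**, 3763 (1988); B. R. Holstein and A. Ross, arXiv:0802.0715.

[13] C. Cheung, I. Z. Rothstein and M. P. Solon, Phys. Rev. Lett. **121**, 251101 (2018).

[14] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

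[15] S. Catani, S. Dittmaier and Z. Trócsányi, Phys. Lett. B **500**, 149 (2001).
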